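\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, enumerate, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{untheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Hy}{\mathscr{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\kstack}{\mathrm{K}_0(\mathrm{Stack}_{\bC})}
\newcommand{\kvar}[1]{\mathrm{K}_0(\mathrm{Var}_{#1})}

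\begin{document}

\title[Motivic class of $\M_3$ and $\M_4$]{On the motivic class of the moduli stacks \\ of curves of genus three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli stacks of smooth curves of genus $3$ and $4$ have classes $\LL^6+\LL^5+1$ and $\LL^9+\LL^8+\LL^7-\LL^6$ in the Grothendieck ring of complex algebraic stacks, and that the stack of smooth plane quintics has class $\LL^{12}$. These identities lift known formulas for Hodge--Deligne polynomials, and hold without completing the ring or imposing further relations on it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic stack $X$ of finite type over $\bC$ with affine stabilizers has a class $\{X\}$ in Ekedahl's Grothendieck ring of stacks $\kstack$ \cite{ek-stacks}. This class refines the Hodge--Deligne polynomial of $X$. The simplest thing it can be is a polynomial in the class $\LL$ of the affine line, and it is natural to ask for which $g$ this happens when $X$ is the moduli stack $\M_g$ of smooth curves of genus $g$.

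The numerical version of the question has been answered. Canning, Larson, Payne and Willwacher \cite{clpw} proved that $\M_g$ has polynomial point count over finite fields exactly when $g\leq 8$. The rational cohomology of $\M_3$ was computed by Looijenga \cite{looijenga} and that of $\M_4$ by Tommasi \cite{tommasi}, and the points of these stacks are counted by sieve methods in \cite{bergstrom, bfp}. The cohomology of the space of smooth plane quintics was found by Gorinov \cite{gorinov}.

Such results do not determine the class in $\kstack$, which also sees torsion phenomena. For instance, the classifying stack of a finite group always has the rational cohomology of a point, but its class need not be $1$ \cite{ek-finite}. Bergh \cite{bergh} computed the classes of $\M_{1,1}$ and of some stacks of polarized genus one curves, and the class of $\M_2$ can be read off from its presentation by binary sextics \cite{av}. To our knowledge the class of $\M_g$ has not been determined for any $g\geq 3$. We settle the first two cases.

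\begin{untheorem}
In $\kstack$ we have
$$
\{\M_3\}=\LL^6+\LL^5+1,\qquad \{\M_4\}=\LL^9+\LL^8+\LL^7-\LL^6 .
$$
Moreover, if $U_5\subset \bP^{20}$ is the variety of smooth plane quintics, then $\{[U_5/\PGL_3]\}=\LL^{12}$.
\end{untheorem}

The three formulas are Theorems \ref{thm:m3}, \ref{thm:m4} and \ref{thm:quintics}. We do not decide whether $\{\M_g\}$ is a polynomial in $\LL$ for $5\leq g\leq 8$.

There are two obstacles to transporting the point counts to $\kstack$. A finite cover is not determined by the cycle types of its monodromy, so we need the motivic form of inclusion--exclusion used by Vakil and Wood \cite{vw}, and we have to control quotients of configuration spaces by non-cyclic groups. Furthermore, the quadric containing a canonical curve of genus $4$ always has a point over a finite field, but has none over the generic point of the space of quadrics. Some of the linear systems on it are therefore non-trivial Severi--Brauer varieties.

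Our strategy is to sieve only among integral curves, which have few singular points, in general position. Once these points are fixed, unique factorization expresses the class of the integral curves through finite covers of the configuration space and powers of $\LL$ (Proposition \ref{prop:linear}). On smooth quadrics one further class appears, that of the quadric itself (Proposition \ref{prop:quadric}). We never need the coefficients of these expressions. As in \cite{bergh} and \cite{pt}, it is enough to show that a class is a rational function of $\LL$, since the Hodge--Deligne polynomial then identifies it.

\subsection*{Notations and conventions}
We work over $\bC$. Varieties are reduced and quasi-projective, but need not be irreducible. A morphism that is bijective on geometric points is a piecewise isomorphism, and we use this without comment. The symmetric group is denoted by $\fS_n$. A composition $\lambda=(\lambda_1,\dots,\lambda_r)$ is a finite, possibly empty, sequence of positive integers. Its length is $\ell(\lambda)=r$, its sum is $|\lambda|$, and $\fS_\lambda\subset\fS_{|\lambda|}$ is the corresponding Young subgroup.

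\section{Preliminaries}

\subsection{Tate classes}

The elements $\LL$ and $\LL^n-1$, for $n\geq 1$, are invertible in $\kstack$. We call a class \emph{Tate} if it belongs to the subring generated by $\LL$ and the inverses of these elements. In particular $\{\GL_n\}$ is a unit of this subring. We will use the following known facts.

\begin{proposition}\label{prop:facts}
\leavevmode
\begin{enumerate}[(a)]
\item If $X\to Y$ is a torsor under $G=\GL_n$ or $\gm$, then $\{X\}=\{G\}\{Y\}$ \cite{ek-stacks}. In particular $\{\GL_n/K\}=\{\GL_n\}\{\B K\}$ for a closed subgroup $K\subset \GL_n$.
\item If $H$ is a finite subgroup of $\GL_3(\bC)$, then $\{\B H\}=1$ \cite{martino}. Hence the same is true for products of such groups.
\item The classes of $\B\PGL_2$ \cite{bergh}, $\B\rO_n$ and $\B\SO_n$ \cite{tv} are Tate.
\item If $G$ acts linearly on $V$, then $\{\B(V\rtimes G)\}=\LL^{-\dim V}\{\B G\}$ \cite{tv}. \qed
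\end{enumerate}
\end{proposition}

Compactly supported cohomology defines a ring homomorphism $E\colon\kstack\to\mathbb{Q}(x,y)$ with $E(\LL)=xy$, extending the Hodge--Deligne polynomial \cite[Section 2]{ek-stacks}. On a separated Deligne--Mumford stack it gives the Hodge--Deligne polynomial of the coarse space. Since $E$ is injective on Tate classes, we obtain the following.

\begin{lemma}\label{lem:identify}
Let $X$ be a separated Deligne--Mumford stack of finite type whose class is Tate. If its coarse space has Hodge--Deligne polynomial $P(xy)$, then $\{X\}=P(\LL)$. \qed
\end{lemma}

\subsection{Configurations and the sieve}

For a morphism of varieties $Y\to X$ and a composition $\lambda$, let $\Conf_\lambda(Y/X)$ be the variety parametrizing a point of $X$ together with disjoint subsets of cardinalities $\lambda_1,\dots,\lambda_r$ of its geometric fibre. We drop $X$ from the notation when it is a point. The next lemma is the form of inclusion--exclusion that underlies \cite{vw}.

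\begin{lemma}\label{lem:sieve}
Let $Y\to X$ be quasi-finite, and let $X^\circ\subset X$ be the complement of its image. Then
$$
\{X^\circ\}=\sum_\lambda (-1)^{\ell(\lambda)}\{\Conf_\lambda(Y/X)\}.
$$
\end{lemma}

\begin{proof}
The terms of length $r$ parametrize points $x\in X$ with a chain $\emptyset=T_0\subsetneq\dots\subsetneq T_r\subseteq Y_x$. Let $c_r$ be the class of the locus where $T_r=Y_x$. Appending $Y_x$ to the chain shows that the complementary locus has class $c_{r+1}$. The sum is therefore $\sum_r(-1)^r(c_r+c_{r+1})=c_0=\{X^\circ\}$.
\end{proof}

Given an $r$-tuple of effective zero-cycles, we can sort the points of their supports according to their vectors of multiplicities. This gives a stratification
\begin{equation}\label{eq:strat}
\Sym_X^{\lambda_1}Y\times_X\dots\times_X\Sym_X^{\lambda_r}Y=\Conf_\lambda(Y/X)\sqcup\bigsqcup_j \Conf_{\lambda^{(j)}}(Y/X),
\end{equation}
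in which $|\lambda^{(j)}|<|\lambda|$ for all $j$.

\begin{lemma}\label{lem:line}
The classes of $\Conf_\lambda(\bP^1)$ and of $[\Conf_\lambda(\bP^1)/\PGL_2]$ are Tate for every $\lambda$. So are the classes of the stacks $\Hy_3$ and $\Hy_4$ of hyperelliptic curves of genus $3$ and $4$.
\end{lemma}

\begin{proof}
By (\ref{eq:strat}) and induction we may replace $\Conf_\lambda(\bP^1)$ by a product of spaces $\bP(\Sym^j\bC^2)$. This proves the first assertion.

If all the $j$ are even, the quotient of this product by $\PGL_2$ is a tower of projectivized vector bundles over $\B\PGL_2$. If some $j$ is odd, scalars act with weight one on the $\GL_2$-representation $W=\Sym^j\bC^2\otimes\det^{(1-j)/2}$, so that
$$
[\bP(\Sym^j\bC^2)/\PGL_2]=[(W\smallsetminus 0)/\GL_2].
$$
This stack has Tate class, and the other factors are projectivized vector bundles over it.

By \cite{av}, the stack $\Hy_g$ is the quotient of the space of squarefree binary forms of degree $2g+2$ by $\GL_2/\mu_{g+1}$. This group is isomorphic to $\gm\times\PGL_2$ for $g=3$ and to $\GL_2$ for $g=4$. Thus $\{\Hy_3\}=\{[\Conf_{(8)}(\bP^1)/\PGL_2]\}$ and $\{\GL_2\}\{\Hy_4\}=(\LL-1)\{\Conf_{(10)}(\bP^1)\}$.
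\end{proof}

\subsection{Finite covers and symmetric powers}\label{sec:covers}

Fix a variety $S$, a finite group $\Gamma$ and a $\Gamma$-torsor $\tS\to S$. We write $\{X\}_S\in\kvar{S}$ for the class of an $S$-variety, and $\int\colon\kvar{S}\to\kstack$ for the map that forgets the morphism to $S$.

A finite $\Gamma$-set $\Omega$ defines a finite \'etale cover $S_\Omega=(\tS\times\Omega)/\Gamma$ of $S$. Let
$$
A(\Omega)\subset\kvar{S_\Omega}
$$
be the $\bZ[\LL]$-span of the classes of the covers $S_{\Omega'}$, for all maps of finite $\Gamma$-sets $\Omega'\to\Omega$. These subrings are preserved by pullback and pushforward along maps of $\Gamma$-sets. Put $A=A(\mathrm{pt})\subset\kvar{S}$. We say that the torsor $\tS\to S$ is \emph{Tate} if $\{\tS/H\}$ is Tate for every subgroup $H\subset\Gamma$. Equivalently, $\int a$ is Tate for every $a\in A$.

The following lemma is a variant of standard properties of motivic Euler products; compare \cite{bilu, rokaeus}.

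\begin{lemma}\label{lem:sym}
Let $X$ be an $S_\Omega$-variety with class in $A(\Omega)$. Then $\Sym^n_SX$ has class in $A(\Sym^n\Omega)$, and $\Conf_\lambda(X/S)$ has class in $A(\prod_i\Sym^{\lambda_i}\Omega)$.
\end{lemma}

\begin{proof}
Make $\prod_{n\geq0}\kvar{S_{\Sym^n\Omega}}\,t^n$ into a ring, using the fibre product over $S$ followed by the union of multisets. The series
$$
\zeta_X=\sum_n\{\Sym^n_SX\}\,t^n
$$
is multiplicative under decompositions of $X$ into an open and a closed part. It therefore extends to a homomorphism from the additive group $\kvar{S_\Omega}$ to the group of series with constant term $1$.

By Totaro's lemma \cite[Lemma 4.4]{gottsche}, the map $\Sym^n(X\times\mathbb{A}^1)\to\Sym^nX$ is piecewise a vector bundle of rank $n$. Hence the class $\LL^i\{S_{\Omega'}\}$ is sent to $\sum_n\LL^{in}\{S_{\Sym^n\Omega'}\}t^n$. The series with constant term $1$ and $n$-th coefficient in $A(\Sym^n\Omega)$ form a subgroup, so the first assertion follows. The second follows from (\ref{eq:strat}) by induction on $|\lambda|$.
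\end{proof}

\section{Integral curves with prescribed multiplicities}

\subsection{General setup}\label{sec:setup}

Let $\tS\to S$ be as in (\ref{sec:covers}). Consider a family of surfaces $\Sigma\to S$ of one of three kinds:
\begin{itemize}
\item the projectivization of a vector bundle of rank $3$;
\item a family of quadric cones (quadrics of rank $3$) in $\bP^3$;
\item a family of smooth quadrics in $\bP^3$.
\end{itemize}
Let $Z\subset\Sigma$ be a closed subvariety, finite \'etale over $S$ and disjoint from the vertices. We assume that $Z$ is the cover associated with a $\Gamma$-set. For smooth quadrics we assume the same of the double cover of $S$ that parametrizes the rulings.

By a \emph{curve} we mean an effective divisor on a geometric fibre of $\Sigma$, which in the case of a cone must avoid the vertex. Curves on a cone are then cut out by surfaces of $\bP^3$, and so are their components. The \emph{type} of a curve is the pair $\tau=(D,m)$, where $D$ is its degree (its bidegree on a smooth quadric), and $m$ lists its multiplicities at the points of $Z$. Types are additive, only finitely many of them occur in each degree, and $\Gamma$ acts on them.

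We assume that the family is \emph{uniform}. By this we mean that, for each $(D,m)$, the space of sections of the line bundle of degree $D$ that vanish to order at least $m$ along $Z$ has constant dimension on $\tS$. For cones we ask the same of the subspace of sections that also vanish at the vertex. This is automatic if $\tS$, together with the family over it, is homogeneous under the projective linear group.

Over the cover $S_{\Gamma\tau}$ attached to the orbit of a type $\tau=(D,m)$, we have varieties
$$
I_\tau\subset E_\tau\subset P_\tau .
$$
Here $P_\tau$ parametrizes the curves of degree $D$ with multiplicities at least $m$, the subvariety $E_\tau$ those of type exactly $\tau$, and $I_\tau$ the integral ones among the latter.

\begin{proposition}\label{prop:linear}
Suppose that $\Sigma$ is a family of planes or of cones, or that it is a family of smooth quadrics with a section. Then $I_\tau$ has class in $A(\Gamma\tau)$ for every $\tau$.
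\end{proposition}

\begin{proof}
In each case there is a line bundle of degree $D$ on $\Sigma\times_SS_{\Gamma\tau}$. This is clear except for a bidegree $(a,b)$ with $a\neq b$. In that case the rulings are defined over $S_{\Gamma\tau}$, and we can use the two lines through the section.

By uniformity, $P_\tau$ is a projectivized vector bundle, or for cones the difference of two such bundles. So its class lies in $\bZ[\LL]$. Since $P_\tau$ is stratified by the $E_{(D,m')}$ with $m'\geq m$, descending induction on $m$ shows that $E_\tau$ has class in $A(\Gamma\tau)$.

Now we use induction on the total degree. Let $\Theta$ be the $\Gamma$-set of non-zero types of degree smaller than that of $\tau$, and let $I\to S_\Theta$ be the variety of integral curves of these types. By unique factorization, $E_\tau\smallsetminus I_\tau$ is in bijection with the part of $\bigsqcup_{n\geq2}\Sym^n_SI$ lying over the multisets of types with sum in $\Gamma\tau$. Lemma \ref{lem:sym} completes the induction.
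\end{proof}

\subsection{Quadrics without a section}

Let $\Sigma\to S$ be a family of smooth quadrics. Assume that $Z$ has degree at most $3$, and that no two points of a fibre of $Z$ lie on a line of the quadric. Let $\delta\in A$ be the class of the cover of rulings, and put
$$
u=\LL^2+\delta\LL+1 .
$$
Since $\delta^2=2\delta$, we have
\begin{equation}\label{eq:u}
u\cdot\big(\LL^2+(2-\delta)\LL+1\big)=(\LL^2+1)(\LL+1)^2 .
\end{equation}
The right hand side is a unit in the ring of Tate classes.

\begin{proposition}\label{prop:quadric}
Let $X\to S$ be the variety of integral curves of bidegree $(3,3)$ that are singular at all points of $Z$. Then
$$
u\cdot\{X\}_S\in A+A\cdot\{\Sigma\}_S .
$$
\end{proposition}

We will compute $\{X\}_S$ twice: after adjoining a point of the quadric, and modulo the varieties over which the quadric has a point.

Call an $S$-variety $Y$ \emph{isotropic} if $\Sigma$ has a point over every residue field of $Y$. The isotropic $S_\Omega$-varieties span an ideal $J(\Omega)\subset\kvar{S_\Omega}$, and these ideals are preserved by pullback and pushforward. Put $J=J(\mathrm{pt})$. We recall two classical facts \cite[Chapter 2]{scharlau}. A quadric with a zero-cycle of odd degree has a rational point, by Springer's theorem. A smooth quadric surface that has a point over the field of definition of its rulings has a rational point.

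\begin{lemma}\label{lem:iso}
For $y\in J$ we have $y\cdot\{\Sigma\}_S=y\cdot u$.
\end{lemma}

\begin{proof}
After stratifying an isotropic variety $Y$, we may assume that $\Sigma_Y\to Y$ has a section. The tangent plane along the section cuts out two lines meeting in a point, and these contribute $\delta\LL+1$. Projection from the section identifies the rest of $\Sigma_Y$ with a bundle of affine planes.
\end{proof}

\begin{lemma}\label{lem:conics}
For $m\neq0$ and $\tau=((1,1),m)$, the variety $I_\tau$ has class in $A(\Gamma\tau)$. If $N=I_{((1,1),0)}$, then $\{\Sym^j_SN\}_S\in A+J$ for $j\leq3$.
\end{lemma}

\begin{proof}
Integral curves of bidegree $(1,1)$ correspond to planes that are not tangent to the quadric. Let $Z'$ be a non-empty subset of $Z$. The planes containing $Z'$ form a projectivized vector bundle, and the tangent ones among them are as follows.
\begin{itemize}
\item If $|Z'|=1$, they form two pencils with a common member, of class $\delta\LL+1$.
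\item If $|Z'|=2$, there are two of them, indexed by the bijections between $Z'$ and the set of rulings.
\item If $|Z'|=3$, there are none.
\end{itemize}
By descending induction on $Z'$, both the tangent and the non-tangent planes meeting $Z$ exactly in $Z'$ have class in the ring $A(\Omega)$, where $\Omega$ is the orbit of $Z'$. This gives the first assertion. Since the tangent planes are parametrized by $\Sigma$, it also gives $\{N\}_S+\{\Sigma\}_S\in A$.

By Lemma \ref{lem:sym}, the series $\zeta_N\zeta_\Sigma$ has coefficients in $A$. The varieties $\Sigma$ and $\Sym^3_S\Sigma$ are isotropic. Pairs of distinct points of a quadric that do not span a line of the quadric correspond to lines of $\bP^3$ meeting it transversally. The remaining loci in $\Sym^2_S\Sigma$ and in $\Gr(2,4)\times S$ are isotropic. Therefore
$$
\zeta_\Sigma\equiv1+\{\Gr(2,4)\}\,t^2 \pmod{J,\ t^4},
$$
and the second assertion follows.
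\end{proof}

\begin{lemma}\label{lem:modJ}
Let $\tau=((a,b),m)$, with $a,b\leq3$ and $a+b$ even. Then $I_\tau$ has class in $A(\Gamma\tau)+J(\Gamma\tau)$.
\end{lemma}

\begin{proof}
There is a line bundle of bidegree $(a,b)$ on $\Sigma\times_SS_{\Gamma\tau}$. Indeed, $\mathcal{O}(1)$ has bidegree $(1,1)$, and once the rulings are defined their tangent line bundles have bidegrees $(2,0)$ and $(0,2)$. As in Proposition \ref{prop:linear}, it follows that $E_\tau$ has class in $A(\Gamma\tau)$.

We use induction on $a+b$. There are no integral curves of bidegree $(2,0)$ or $(0,2)$, so Lemma \ref{lem:conics} handles $a+b=2$. Let $a+b\geq4$, and consider a curve of type $\tau$ over a field $F$. Let $F'\supset F$ be the field of definition of the rulings.

The lines of a given ruling that are contained in the curve, counted with multiplicity, form a divisor defined over $F'$. A component of odd degree at least $3$ is the only component of its bidegree, so it is also defined over $F'$. If any of these divisors has odd degree, then the quadric has a point over $F'$, and hence over $F$. The locus in $E_\tau$ where this happens is therefore isotropic.

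A curve outside this locus has at most one component of degree greater than $2$. It can be written uniquely as
$$
R+R'+C_1+C_2+C_3,
$$
where each summand may be empty, and:
\begin{itemize}
\item $R$ and $R'$ are arbitrary curves of bidegrees $(2,0)$ and $(0,2)$;
\item $C_1$ is a sum of smooth conics meeting $Z$;
\item $C_2$ is a sum of at most three smooth conics disjoint from $Z$;
\item $C_3$ is an integral curve of degree $4$ or $6$.
\end{itemize}
Conversely, every such sum of type $\tau$ occurs.

Sort these decompositions by the types of their constituents. The parameter space for $R+R'+C_1$ has class in a ring $A(\Omega)$, by Lemmas \ref{lem:sym} and \ref{lem:conics} and the first paragraph. The space for $C_2$ has class in $A+J$, by Lemma \ref{lem:conics}. The induction hypothesis applies to $C_3$, except when $C_3$ is the whole curve. This last stratum is $I_\tau$, and subtracting the others from $E_\tau$ proves the lemma.
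\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quadric}]
Put $x=\{X\}_S$. After the base change $\Sigma\to S$ the family acquires a section. Applying Proposition \ref{prop:linear} over $\Sigma$ and pushing forward to $S$, we find $\alpha\in A$ with $x\{\Sigma\}_S=\alpha\{\Sigma\}_S$. By Lemma \ref{lem:modJ} there is $\beta\in A$ with $x-\beta\in J$. Lemma \ref{lem:iso} now gives
$$
u(x-\beta)=(x-\beta)\{\Sigma\}_S=(\alpha-\beta)\{\Sigma\}_S,
$$
as required.
\end{proof}

\section{Plane curves and the class of $\M_3$}

Let $U_d$ be the variety of smooth plane curves of degree $d$. In this section we show that $\{U_4\}$ and $\{U_5\}$ are Tate, and deduce the formulas for $\M_3$ and for quintics.

\subsection{Points in the plane}

For $0\leq n\leq6$, let $\tS_n$ be the variety of ordered $n$-tuples of distinct points of $\bP^2$, with no three on a line and no six on a conic. It is an $\fS_n$-torsor over $S_n=\tS_n/\fS_n$.

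\begin{lemma}\label{lem:plane}
The torsor $\tS_n\to S_n$ is Tate for $n\leq5$.
\end{lemma}

\begin{proof}
Let $H\subset\fS_n$, and suppose first that $n\leq3$. The space $(\bP^{r-1})^n$ is stratified by products of affine cells, each of which is a linear representation of its stabilizer in $H$. So $[(\bP^{r-1})^n/H]$ has Tate class by Proposition \ref{prop:facts}(b). Let $Y_r\subset(\bP^{r-1})^n$ be the locus of tuples spanning $\bC^r$. Stratifying by the span gives
$$
\{[(\bP^{r-1})^n/H]\}=\sum_{s\leq r}\{\Gr(s,r)\}\{[Y_s/H]\},
$$
so every $\{[Y_r/H]\}$ is Tate. Finally, $\{\tS_n/H\}=\{\Gr(n,3)\}\{[Y_n/H]\}$.

For $n=4,5$, consider the $\gm$-torsor on $\tS_n$ associated with $\mathcal{O}(-1,\dots,-1)\otimes\det^{3-n}$. Scalars act on it with weight $9-2n=\pm1$. It is therefore an $\fS_n$-equivariant $\GL_3$-torsor over $M=\tS_n/\PGL_3$, and
$$
(\LL-1)\{\tS_n/H\}=\{\GL_3\}\{[M/H]\}.
$$
For $n=4$ the variety $M$ is a point. Since $\fS_4$ embeds in $\GL_3(\bC)$, this case is done.

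For $n=5$, the conic through the five points identifies $M$ with $M_{0,5}$. A non-trivial permutation that fixes a point of $M_{0,5}$ is induced by a M\"obius transformation. Its cycle type is thus $(2,2,1)$, $(3,1,1)$, $(4,1)$ or $(5)$. In the first case the fixed locus is the rational curve of configurations $(1,-1,t,-t,0)$, and in the other cases it is finite. Distinct involutions have distinct fixed curves, because the generic such configuration has only one non-trivial symmetry. Hence $[M_{0,5}/H]$ has strata of three kinds.
\begin{itemize}
\item There are finitely many classifying stacks. Their groups act faithfully on a tangent plane, so they have class $1$.
\item There are $\mu_2$-gerbes over smooth rational curves. The complement of the zero section in the normal bundle is a $\gm$-torsor both over the gerbe and over the curve, so the gerbe and the curve have the same class.
\item The open stratum is a unirational, hence rational, surface. Its complement in a minimal resolution of $\overline{M}_{0,5}/H$ consists of points and rational curves, since the boundary of $M_{0,5}$ consists of lines and the singularities are quotient singularities.
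\end{itemize}
Rational curves and smooth projective rational surfaces have Tate class, so all these strata do.
\end{proof}

\begin{lemma}\label{lem:six}
The class $\{\tS_6/\fS_\lambda\}$ is Tate for every composition $\lambda$ of $6$.
\end{lemma}

\begin{proof}
Let $W=\Conf_\lambda(\bP^2)$, and let $Y\to W$ parametrize the lines that contain at least three of the six points. Three concurrent lines of this kind would require seven points. So each point is on at most two of them, and counting incidences shows that there are at most four.

Thus $\Conf_\nu(Y/W)$ is empty unless $r=|\nu|\leq4$, and it maps to the variety $S_r$ of the dual plane. Over $S_r$, stratify the plane into the intersection points of the lines, the remaining parts of the lines, and the complement of the lines. If $\Omega$ is the $\fS_r$-set of strata, then their disjoint union has class in $A(\Omega)$. The requirement that each line contain at least three points depends only on how the points are distributed among the strata. By Lemma \ref{lem:sym}, the variety $\Conf_\nu(Y/W)$ has class in $A$. Lemmas \ref{lem:plane} and \ref{lem:sieve} now show that the configurations with no three collinear points have Tate class.

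It remains to remove the configurations that lie on a smooth conic. The stabilizer of a smooth conic in $\GL_3$ is $\gm\times\PGL_2$, so they have class
$$
\{\GL_3\}(\LL-1)^{-1}\{[\Conf_\lambda(\bP^1)/\PGL_2]\}.
$$
This is Tate by Lemma \ref{lem:line}.
\end{proof}

\subsection{Smooth quartics and quintics}

\begin{proposition}\label{prop:U}
The classes $\{U_4\}$ and $\{U_5\}$ are Tate.
\end{proposition}

\begin{proof}
Let $X$ be the variety of integral plane curves of degree $d\in\{4,5\}$, and let $Y\to X$ be the family of their singular points. By Lemma \ref{lem:sieve}, it is enough to show that every $\Conf_\lambda(Y/X)$ has Tate class.

Put $n=|\lambda|$. The genus bound gives $n\leq3$ for quartics and $n\leq6$ for quintics. By B\'ezout's theorem, no three singular points are collinear and no six lie on a conic. Hence
$$
\Conf_\lambda(Y/X)=X_n\times_{S_n}(\tS_n/\fS_\lambda),
$$
where $X_n\to S_n$ parametrizes the integral curves singular at the given points.

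For $n\leq5$ the family of marked planes over $S_n$ is uniform. For $n\leq4$ this holds by homogeneity. For $n=5$ the blowup of the points is a del Pezzo surface of degree $4$, on which $h^0$ of a divisor class $D$ is computed numerically, as follows. It vanishes if $K\cdot D>0$. It equals $h^0(D-e)$ if $D\cdot e<0$ for one of the sixteen lines $e$. In the remaining case $D$ is nef, and $h^0(D)=\chi(D)$ by Kodaira vanishing. So $X_n$ has class in $A$ by Proposition \ref{prop:linear}, and we conclude by Lemma \ref{lem:plane}.

For $n=6$ the blowup is a smooth cubic surface. The quintics singular at the six points form a net, which contracts the six conics through five of the points. The images of these conics are six points of a plane, no three of them collinear. A member of the net is an integral quintic exactly when the corresponding line avoids these six points. We must therefore remove from the net six pencils, which meet pairwise in fifteen distinct points. This gives
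$$
\{X_6\}_{S_6}=\LL^2+\LL+1-(\LL+1)\,y_{(1,5)}+y_{(1,1,4)}-y_{(2,4)},
$$
where $y_\nu=\{\tS_6/\fS_\nu\}_{S_6}$. An intersection of conjugates of Young subgroups is conjugate to a Young subgroup, so each product $y_\nu y_\lambda$ is a sum of classes $y_\kappa$. Lemma \ref{lem:six} finishes the proof.
\end{proof}

Consider a non-hyperelliptic curve of genus $g$ together with a basis of its space of differentials. Such pairs form a $\GL_g$-torsor over $\M_g\smallsetminus\Hy_g$. They also form a $\gm$-torsor over the variety $\mathrm{Can}_g$ of smooth canonical curves in $\bP^{g-1}$. Consequently
\begin{equation}\label{eq:can}
\{\M_g\}=\{\Hy_g\}+(\LL-1)\{\GL_g\}^{-1}\{\mathrm{Can}_g\}.
\end{equation}

\begin{theorem}\label{thm:m3}
We have $\{\M_3\}=\LL^6+\LL^5+1$ in $\kstack$.
\end{theorem}

\begin{proof}
Since $\mathrm{Can}_3=U_4$, the class is Tate by (\ref{eq:can}), Lemma \ref{lem:line} and Proposition \ref{prop:U}. By \cite{looijenga}, the rational cohomology of $\M_3$ consists of $\mathbb{Q}$, $\mathbb{Q}(-1)$ and $\mathbb{Q}(-6)$, in degrees $0$, $2$ and $6$. Now apply Poincar\'e duality and Lemma \ref{lem:identify}.
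\end{proof}

\begin{theorem}\label{thm:quintics}
We have $\{[U_5/\PGL_3]\}=\LL^{12}$ in $\kstack$.
\end{theorem}

\begin{proof}
Scalars act with weight one on $\Sym^5(\bC^3)^\vee\otimes\det^2$. So the stack is the quotient of a $\gm$-torsor over $U_5$ by $\GL_3$, and its class is Tate by Proposition \ref{prop:U}. The space of non-singular quintic forms has the rational cohomology of $\GL_3$ \cite{gorinov}. By \cite{ps}, the coarse space then has the rational cohomology of a point. It has dimension $12$, and we conclude as before.
\end{proof}

\section{The class of $\M_4$}

\begin{theorem}\label{thm:m4}
We have $\{\M_4\}=\LL^9+\LL^8+\LL^7-\LL^6$ in $\kstack$.
\end{theorem}

Let $X$ be the variety of integral complete intersections $C\subset\bP^3$ of a quadric and a cubic, such that the unique quadric $Q$ containing $C$ is smooth along $C$. The quadric $Q$ is then smooth or a cone, and the smooth curves in $X$ form $\mathrm{Can}_4$.

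Let $Y\to X$ be the family of singular points. A curve in $X$ has arithmetic genus $4$, so it has at most four singular points. No two of them lie on a line of $Q$, since such a line would meet the cubic with multiplicity at least $4$.

We will prove that $\Conf_\lambda(Y/X)$ has Tate class in three steps. For $n=|\lambda|\leq3$ we treat cones and smooth quadrics separately. For $n=4$ we use a Cremona transformation.

\subsection{Curves on cones}

\begin{lemma}\label{lem:cones}
For $n\leq3$, the locus in $\Conf_\lambda(Y/X)$ where $Q$ is a cone has Tate class.
\end{lemma}

\begin{proof}
Let $\tS$ parametrize a cone together with $n$ ordered smooth points on distinct lines, and put $\Gamma=\fS_n$. The variety $\tS$ is homogeneous under $\PGL_4$. Indeed, the automorphisms of a cone act $3$-transitively on its lines, and those preserving every line move the $n$ points independently. By Proposition \ref{prop:linear}, it is enough to show that $\tS\to\tS/\Gamma$ is Tate.

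For $H\subset\Gamma$, the vertex defines a Zariski-locally trivial fibration $\tS/H\to\bP^3$. Projection from the vertex makes its fibre an affine bundle of rank $n$ over $I\times_{S_n}(\tS_n/H)$, where $I\to S_n$ parametrizes the smooth plane conics through the given points. Since $I$ has class in $A$ by Proposition \ref{prop:linear}, we conclude by Lemma \ref{lem:plane}.
\end{proof}

\subsection{Curves on smooth quadrics}

\begin{lemma}\label{lem:smooth}
For $n\leq3$, the locus in $\Conf_\lambda(Y/X)$ where $Q$ is smooth has Tate class.
\end{lemma}

\begin{proof}
Let $S$ parametrize a non-degenerate quadratic form $q$ on $\bC^4$ together with a set $Z$ of $n$ points of its quadric, no two on a line of the quadric. Using forms rather than quadrics only multiplies all classes by the unit $\LL-1$.

Let $\tS\to S$ be the torsor under $\Gamma=\fS_n\times\mu_2$ that orders the points and chooses a ruling. It is homogeneous under $\GL_4$. Thus $S=\GL_4/K$, where $K\subset\rO_4$ is the stabilizer of $Z$. For $H\subset\Gamma$ we have $\tS/H=\GL_4/K_H$, where $K_H$ is the preimage of $H$ in $K$.

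By Proposition \ref{prop:quadric} and (\ref{eq:u}), it is enough to prove that
$$
\int a\qquad\text{and}\qquad\int a\,\{\Sigma\}_S
$$
are Tate for all $a\in A$. When $n$ is odd, $S$ is isotropic. Then $\{\Sigma\}_S=u\in A$ by Lemma \ref{lem:iso}, and only the first expression needs attention.

\emph{The case $n=1$.} The groups $K_H$ are $\bC^2\rtimes(\gm\times\rO_2)$ and $\bC^2\rtimes(\gm\times\SO_2)$. Proposition \ref{prop:facts} applies.

\emph{The case $n=0$.} The groups $K_H$ are $\rO_4$ and $\SO_4$. The varieties $\Sigma\times_S(\tS/H)$ are those of the case $n=1$.

\emph{The case $n=3$.} The span of $Z$ is non-degenerate. Splitting off its orthogonal complement gives $K\cong\fS_3\times\mu_2\times\mu_2$, with $K\to\Gamma$ given by $(\sigma,\epsilon,\epsilon')\mapsto(\sigma,\epsilon\epsilon')$. So $K_H\cong H\times\mu_2$. Since $\Gamma$ embeds in $\GL_3(\bC)$, we have $\{\B K_H\}=1$.

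\emph{The case $n=2$.} Write $\bC^4=V_1\perp V_2$, where $V_1$ is spanned by $Z$. Then $K=\rO(V_1)\times\rO(V_2)$, and $\Gamma$ is its group of components. We identify a $K$-variety with the associated variety over $S$.

Let $Z_i=Q\cap\bP(V_i)$, with class $\delta_i\in A$, and put
$$
U=(\bP(V_1)\smallsetminus Z_1)\times(\bP(V_2)\smallsetminus Z_2).
$$
The group $K$ acts transitively on $U$, with stabilizer $\mu_2^4$. So if $U'\to U$ is a finite \'etale equivariant cover, then $[U'/K]$ is a disjoint union of classifying stacks of elementary abelian $2$-groups. It follows that $\int a\,\{U'\}_S$ is Tate for all $a\in A$.

Now $\{U\}_S=(\LL+1-\delta_1)(\LL+1-\delta_2)$, and
$$
(\LL+1-\delta_i)(\LL-1+\delta_i)=\LL^2-1 .
$$
Hence $\{U\}_S$ divides $(\LL^2-1)^2$ in $A$, and $\int a$ is Tate for all $a\in A$.

Finally, the points $[v_1+v_2]\in Q$ with $v_i\in V_i$ and $q(v_1)\neq0$ form an \'etale double cover of $U$. The rest of $Q$ consists of $Z_1$, $Z_2$ and a $\gm$-bundle over $Z_1\times Z_2$, so it has class in $A$. Thus $\int a\,\{\Sigma\}_S$ is Tate as well.
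\end{proof}

\subsection{Curves with four singular points}

\begin{lemma}\label{lem:four}
For $n=4$, the class of $\Conf_\lambda(Y/X)$ is Tate.
\end{lemma}

\begin{proof}
Let $C\in X$ be singular at $p_0,\dots,p_3$. Since $C$ is non-degenerate of degree $6$, these points are not coplanar, and we take them as coordinate points. Below, $\{i,j,k,l\}=\{0,1,2,3\}$.

No line $p_ip_j$ lies on $Q$, so the equation of $Q$ is $q=\sum_{i<j}q_{ij}x_ix_j$ with all $q_{ij}\neq0$. Let $f$ be a cubic cutting out $C$ on $Q$. At each $p_i$ the differential of $f$ is a multiple of the non-zero differential of $q$. So there is a unique linear form $h$ such that $f-hq$ is singular at all the $p_i$, and
$$
f-hq=\sum_ic_i\,x_jx_kx_l .
$$
Each $c_i$ is non-zero, as otherwise $x_i$ would divide this cubic. There is then a unique projective frame with the given coordinate points in which all the $c_i$ are equal.

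Conversely, take any $q$ with all $q_{ij}\neq0$, and let $C$ be its intersection with the cubic $\sum_ix_jx_kx_l=0$. This curve meets the coordinate planes only at the $p_i$. The substitution $y_i=1/x_i$ identifies the rest of $C$ with the part in the torus of the conic
$$
\sum_iy_i=0,\qquad\sum_{i<j}q_{ij}\,y_ky_l=0 .
$$
The quadratic form on the right takes the value $-q_{ij}$ at $e_k-e_l$. Hence the conics obtained in this way are exactly those in the plane $\Pi=\{\sum y_i=0\}$ that avoid the six points $[e_k-e_l]$, and the conic determines $q$ up to a scalar.

Such a conic contains none of the lines $y_i=0$, and $C$ has no embedded points. So $C$ is integral if and only if the conic is smooth. In that case $C$ is smooth away from the $p_i$, and $Q$ is smooth at the $p_i$. Therefore $C\in X$.

Now let $\Gamma=\fS_4$ act on the space of frames $\tS=\PGL_4$ by permuting the coordinates, and put $S=\tS/\Gamma$. The plane $\Pi$ with its six points defines a uniform family of planes over $S$. We have shown that
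$$
\Conf_\lambda(Y/X)=I\times_S(\tS/\fS_\lambda),
$$
where $I\to S$ is the variety of smooth conics avoiding the six points. It has class in $A$ by Proposition \ref{prop:linear}. The torsor $\tS\to S$ is Tate, because
$$
(\LL-1)\{\PGL_4/H\}=\{\GL_4\}\{\B H\}=\{\GL_4\}
$$
for every $H\subset\fS_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m4}]
By Lemmas \ref{lem:cones}, \ref{lem:smooth} and \ref{lem:four}, every $\Conf_\lambda(Y/X)$ has Tate class. So $\{\mathrm{Can}_4\}$ is Tate by Lemma \ref{lem:sieve}, and $\{\M_4\}$ is Tate by (\ref{eq:can}) and Lemma \ref{lem:line}.

By \cite{tommasi}, the rational cohomology of $\M_4$ consists of $\mathbb{Q}$, $\mathbb{Q}(-1)$, $\mathbb{Q}(-2)$ and $\mathbb{Q}(-3)$, in degrees $0$, $2$, $4$ and $5$. Since $\M_4$ has dimension $9$, Poincar\'e duality and Lemma \ref{lem:identify} give the formula.
\end{proof}

\end{document}
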